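\documentclass{article}
\usepackage{amsmath,amssymb}
\title{On the singular locus of a symplectic singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
{\bf Introduction}
\end{center}

Throughout, $X$ is a normal affine or Stein open subset of an
$n$-dimensional complex algebraic variety, $U$ is its smooth locus and
$\Sigma = X \setminus U$. Following Beauville [Be], we say that $X$ is a
symplectic singularity when $U$ carries a closed holomorphic 2-form
$\omega$, non-degenerate at every point, which extends holomorphically to
every resolution $Y \to X$ that is an isomorphism over
$U$.\footnote{Normality is part of the definition in [Be] and is tacit in
[Na]. It cannot be dropped: the spectrum of
$\mathbf{C}[x_1] + (x_2,x_3,x_4)^2 \subset \mathbf{C}[x_1,\dots,x_4]$ is
singular exactly along a line.}
Namikawa [Na] showed that no irreducible component of $\Sigma$ has
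codimension 3. We give a short elementary proof of his theorem. At no extra
cost it yields the following stronger form, which is due to Kaledin
([Ka, Theorem 2.3]; see also [Fu, Corollary 1.4]).
\vspace{0.2cm}

{\bf Theorem}. {\em If $X$ is a symplectic singularity, then every
irreducible component of $\Sigma$ has even codimension in $X$. In
particular, none has codimension 3.}
\vspace{0.2cm}

{\bf Corollary} ([Na]). {\em A terminal symplectic singularity satisfies
$\mathrm{Codim}(\Sigma \subset X) \geq 4$.}
\vspace{0.15cm}

{\em Proof of Corollary}. Terminal singularities are smooth in codimension 2
[K-M, Corollary 5.18], and the Theorem excludes codimension 3. Q.E.D.
\vspace{0.2cm}

This is the implication used in [Na] to prove the smoothness of Kuranishi
spaces. Its converse is obtained there by a separate argument, not from the
theorem, and we do not treat it.

The proof in [Na] cuts $X$ down to a canonical 3-fold and separates two
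cases by a theorem of Reid. One case is settled by mixed Hodge theory on the
fibers of a resolution, and the other by a computation for each Du Val type.
Kaledin instead proves that the Poisson bracket is generically
non-degenerate along each component of $\Sigma$. He lifts Hamiltonian vector
fields to the canonical resolution, and he shows that over a general point
of the component the extended 2-form comes from the base. This last step
rests on the rationality of symplectic singularities and on mixed Hodge
theory [Ka, \S 2]. The treatment of the analytic case in
[B-L, Theorem 3.4] relies on Kaledin's theorem.

We keep Kaledin's outline. The reduction to the rank of the bracket, and the
use of the identity (1) below at a general point of the component, are his.
Playing vector fields against forms that extend to a resolution is an older
idea (cf.\ [S-vS, (1.6)]). Our contribution is Proposition (1.2), which
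replaces the hard part of his argument by the maximum principle on a disc.
We need no rationality, vanishing theorem, Hodge theory or classification,
and vector fields need not lift to our resolution. Apart from basic complex
analysis, the proof uses only the existence of a projective resolution and
Sard's theorem. It does not even use $d\omega = 0$.

The argument runs as follows. Let $f : Y \to X$ be a projective resolution,
and let $h$ be a function whose Hamiltonian vector field $\xi_h$ vanishes at
$p \in X$. An integral curve starting at distance $\varepsilon$ from $p$
stays near $p$ on a disc of radius comparable to $\log(1/\varepsilon)$. If
$h \circ f$ had no critical point over $p$, the speed of this curve in $Y$
would be bounded below. This would force the functions which define the
blow-up $f$ to vanish to infinite order at $p$. So a critical point exists
(\S 1). When $p$ is a general point of a component of $\Sigma$, it follows
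that $dh$ vanishes on $T_p\Sigma$. From this we read off that
$\dim T_p\Sigma$ is the rank of a skew-symmetric matrix (\S 2).
\vspace{0.15cm}

{\bf Remark}. Let $\Sigma_0$ be the set of points of $\Sigma$ at which $X$
is not locally the product of a Du Val singularity and
$(\mathbf{C}^{n-2},0)$. A refinement stated in [Na] says:
\vspace{0.12cm}

{\em $\Sigma_0$ lies in a closed analytic subset of $X$ of codimension at
least 4.}
\vspace{0.12cm}

Our argument gives this as well; see the end of \S 2.
\vspace{0.2cm}

\begin{center}
{\bf \S 1. Zeros of Hamiltonian vector fields}
\end{center}

By [Hi], the variety containing $X$ has a resolution which is a projective
morphism and an isomorphism over the smooth locus. Let $f : Y \to X$ be its
part over $X$. We identify $U$ with $f^{-1}(U)$ and write $\tilde\omega$ for
the extension of $\omega$ to $Y$.

The Theorem is local, so we may assume that $X$ is open in an affine variety
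in $\mathbf{C}^m$. Then $Y$ is closed in $X \times \mathbf{P}^N$ for some
$N$, and $f$ is the first projection. As the resolution is birational, there
are polynomials $g = (g_0,\dots,g_N)$ on $\mathbf{C}^m$ such that
$U' := \{x \in U : g(x) \neq 0\}$ is dense in both $X$ and $Y$, and
$$ f^{-1}(x) = (x,[g(x)]) \qquad (x \in U'). $$
We write $|\cdot|$ for Euclidean norms, and $\|\cdot\|$ for norms in the
Hermitian metric on $Y$ induced from $\mathbf{C}^m \times \mathbf{P}^N$. The
Fubini--Study metric is normalized so that a holomorphic curve $[G(t)]$,
with $G(t) \neq 0$, has squared speed
$\partial_t \partial_{\bar t} \log |G(t)|^2$.

For a holomorphic function $h$ on $X$, define the vector field $\xi_h$ on
$U$ by $\omega(\xi_h,\cdot) = dh$. Seen on $Y$, this reads
\begin{equation}
\tilde\omega(\xi_h,\cdot) = d(h \circ f) \qquad \text{on } U \subset Y.
\end{equation}
The $m$ components of $\xi_h$ in $\mathbf{C}^m$ are holomorphic functions on
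$U$, so they extend to $X$ by normality. Hence, near any point of $X$,
$\xi_h$ is the restriction of a holomorphic vector field on an open subset
of $\mathbf{C}^m$. We recall a standard fact (cf.\ [Kp]).
\vspace{0.15cm}

{\bf Lemma (1.1)}. {\em Let $V \subset \mathbf{C}^m$ be an open set in which
$X \cap V$ is closed, and let $\xi$ be a holomorphic vector field on $V$
tangent to $U$. Then the local flow of $\xi$ acts by local automorphisms of
$X$. In particular, an integral curve starting in $U$ (resp.\ $\Sigma$)
stays in $U$ (resp.\ $\Sigma$).}
\vspace{0.15cm}

{\em Proof}. Let $u_1,\dots,u_l$ be local generators of the ideal of $X$.
Each $\xi(u_i)$ vanishes on $U$, hence on $X$, so
$\xi(u_i) = \sum_j a_{ij}u_j$ with $a_{ij}$ holomorphic. Along an integral
curve the $u_i$ therefore solve a homogeneous linear differential system,
and they vanish identically if they all vanish at one time. Thus the local
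flow and its inverse map $X$ into $X$. Q.E.D.
\vspace{0.2cm}

{\bf Proposition (1.2)}. {\em If $\xi_h(p) = 0$ at a point $p \in X$, then
$d(h \circ f)$ vanishes on $T_yY$ for some $y \in f^{-1}(p)$.}
\vspace{0.15cm}

{\em Proof}. Suppose not. Take $p$ as the origin of $\mathbf{C}^m$, and
extend $\xi_h$ to a holomorphic vector field $\xi$ on a neighborhood $V$ of
a small ball $B = \{|x| \leq r\}$, with $X \cap V$ closed in $V$. Since
$\xi(0) = 0$, there is $L > 0$ with $|\xi(x)| \leq L|x|$ on $B$.
\vspace{0.12cm}

{\bf Step 1}. On a neighborhood of the compact set $f^{-1}(p)$,
$\|\tilde\omega\|$ is bounded and $\|d(h \circ f)\|$ is bounded away from
zero. As $f$ is proper, this neighborhood contains $f^{-1}(X \cap B)$ when
$r$ is small. By (1), $\|\xi\|$ is then bounded away from zero on
$U \cap B$. On $U' \cap B$ we have
$$ \|\xi\|^2 = |\xi|^2 + \sigma, $$
where $\sigma$ is the squared length of the image of $\xi$ under
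$[g] : U' \to \mathbf{P}^N$. Since $|\xi| \leq Lr$, after decreasing $r$ we
obtain a constant $c > 0$ with
\begin{equation}
\sigma > c \qquad \text{on } U' \cap B.
\end{equation}

{\bf Step 2}. Let $q \in U'$ with $0 < |q| < r$, and let $\gamma(t)$ be the
integral curve of $\xi$, in complex time, with $\gamma(0) = q$. Gronwall's
inequality along rays from $t = 0$ gives $|\gamma(t)| \leq e^{L|t|}|q|$ as
long as $\gamma$ stays in $B$. So $\gamma$ is defined, with values in $B$,
on the whole disc
$$ |t| \leq R := L^{-1}\log(r/|q|). $$
By Lemma (1.1) its values lie in $U$. On this disc consider
$$ v(t) := |g(\gamma(t))|^2 \, e^{-c|t|^2}. $$
We have $v(0) > 0$. Wherever $v(t) > 0$, the point $\gamma(t)$ lies in
$U' \cap B$, and (2) gives
$$ \partial_t\partial_{\bar t}\log v(t) = \sigma(\gamma(t)) - c > 0. $$
So $v$ cannot attain its maximum at an interior point. Comparing $v(0)$ with
the values on $|t| = R$, and putting $M = \max_B |g|^2$, we find
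$$ |g(q)|^2 \leq M e^{-cR^2}
   = M \exp\Bigl(-\frac{c}{L^2}\Bigl(\log\frac{r}{|q|}\Bigr)^{2}\Bigr). $$

The constants $M, c, L, r$ do not depend on $q$. Hence $|g(q)| = O(|q|^k)$
for every $k$ as $q \to 0$ in $U'$, and by continuity as $q \to 0$ in $X$.
Therefore the holomorphic map $g \circ f$ on the manifold $Y$ vanishes to
infinite order at any point of $f^{-1}(p)$, and so it is zero near that
point. This contradicts the density of $U'$ in $Y$. Q.E.D.
\vspace{0.2cm}

\begin{center}
{\bf \S 2. Parity of the dimension}
\end{center}

The notation of \S 1 remains in force.
\vspace{0.15cm}

{\bf Lemma (2.1)}. {\em Let $Z \subset X$ be a non-empty, connected, locally
closed complex submanifold to which every $\xi_h$ is tangent. Then $\dim Z$
is even.}
\vspace{0.15cm}

{\em Proof}. The analytic set $f^{-1}(Z)$ is a countable union of connected
submanifolds $W_j$ of $Y$: take the components of its smooth locus, then
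those of the smooth locus of its singular locus, and so on. By Sard's
theorem, some $p \in Z$ is a regular value of all the maps
$f|_{W_j} : W_j \to Z$. For this $p$,
\begin{equation}
T_pZ \subset df(T_yY) \qquad \text{for every } y \in f^{-1}(p).
\end{equation}
Let $h$ run through the linear forms on $\mathbf{C}^m$, and consider the
linear map
$$ P : (\mathbf{C}^m)^* \to \mathbf{C}^m, \qquad P(h) = \xi_h(p). $$
For two linear forms $h, h'$ we have
$h'(\xi_h) = \omega(\xi_{h'},\xi_h) = -h(\xi_{h'})$ on $U$. By continuity
$P$ is skew-symmetric, so its rank is even.

The image of $P$ lies in $T_pZ$ by assumption. Hence
$\mathrm{rank}\,P \leq \dim Z$. If $P(h) = 0$, then Proposition (1.2) gives
a point $y \in f^{-1}(p)$ such that $h$ vanishes on $df(T_yY)$. By (3), $h$
vanishes on $T_pZ$. Hence $\dim \mathrm{Ker}\,P \leq m - \dim Z$, that is,
$\mathrm{rank}\,P \geq \dim Z$. Thus $\dim Z = \mathrm{rank}\,P$ is even.
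Q.E.D.
\vspace{0.2cm}

{\em Proof of Theorem}. Let $\Sigma'$ be an irreducible component of
$\Sigma$, and let $Z$ be the set of smooth points of $\Sigma$ (with its
reduced structure) which lie on $\Sigma'$. This is a connected manifold of
dimension $\dim \Sigma'$, open in $\Sigma$. Every $\xi_h$ is tangent to $Z$
by Lemma (1.1), so $\dim \Sigma'$ is even by Lemma (2.1). Since $\omega$ is
non-degenerate, $n$ is even too. Q.E.D.
\vspace{0.2cm}

{\em Proof of Remark}. Here $X$ is the Stein space of the Introduction. As
in [Na], we start from two known facts, neither of which was used above. A
symplectic singularity is Gorenstein and canonical [Be]. Such a space is
locally either smooth or the product of a Du Val singularity and
$(\mathbf{C}^{n-2},0)$, outside a closed analytic subset $A'$ of codimension
at least 3 [Re]. Thus $\Sigma_0 \subset A'$.

Let $I$ be the ideal of holomorphic functions on $X$ which vanish on
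$\Sigma_0$, and let $A \supset \Sigma_0$ be its zero set. By Cartan's
Theorem A, we have $A \subset A'$, the ideal sheaf of $A$ is generated by
$I$, and the tangent sheaf of $X$ is generated by global vector fields.
Local automorphisms of $X$ preserve $\Sigma_0$, so by Lemma (1.1) every
global vector field maps $I$ into $I$. Hence every local vector field on $X$
is tangent to the smooth locus of $A$. Lemma (2.1), applied locally, shows
that all components of $A$ have even dimension. As $n$ is even and
$\dim A \leq n-3$, we get $\dim A \leq n-4$. Q.E.D.
\vspace{0.2cm}

\begin{center}
{\bf References}
\end{center}

\noindent [B-L] B. Bakker, C. Lehn, The global moduli theory of symplectic
varieties, J. Reine Angew. Math. {\bf 790} (2022), 223--265.

\noindent [Be] A. Beauville, Symplectic singularities, Invent. Math.
{\bf 139} (2000), 541--549.

\noindent [Fu] B. Fu, A survey on symplectic singularities and symplectic
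resolutions, Ann. Math. Blaise Pascal {\bf 13} (2006), 209--236.

\noindent [Hi] H. Hironaka, Resolution of singularities of an algebraic
variety over a field of characteristic zero I, II, Ann. of Math. {\bf 79}
(1964), 109--326.

\noindent [Ka] D. Kaledin, Symplectic singularities from the Poisson point
of view, J. Reine Angew. Math. {\bf 600} (2006), 135--156.

\noindent [Kp] W. Kaup, Infinitesimale Transformationsgruppen komplexer
R\"aume, Math. Ann. {\bf 160} (1965), 72--92.

\noindent [K-M] J. Koll\'ar, S. Mori, Birational geometry of algebraic
varieties, Cambridge Univ. Press, 1998.

\noindent [Na] Y. Namikawa, A note on symplectic singularities,
arXiv:math/0101028.

\noindent [Re] M. Reid, Canonical 3-folds, in: Journ\'ees de G\'eom\'etrie
Alg\'ebrique d'Angers 1979, Sijthoff \& Noordhoff, 1980, 273--310.

\noindent [S-vS] J. Steenbrink, D. van Straten, Extendability of holomorphic
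differential forms near isolated hypersurface singularities, Abh. Math. Sem.
Univ. Hamburg {\bf 55} (1985), 97--110.

\end{document}
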